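\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\o{\otimes}
\def\g{\mathfrak{g}}
\def\l{\mathfrak{l}}
\def\gl{\mathfrak{gl}}
\def\D{\mathcal{D}}
\def\St{\mathcal{S}}
\def\bN{\mathbf{N}}
\def\bM{\mathbf{M}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Hopf algebras quantizing necklace Lie bialgebras,\\
and formality of skein algebras in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
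\maketitle

\begin{abstract}
Schedler \cite{S} quantized the necklace Lie bialgebra of a double quiver by a
Hopf algebra modelled on Turaev's skein algebra. We extend his theorem, with
the PBW property, to all affine double Poisson brackets on path algebras. We
then turn the analogy with skein theory into an isomorphism. For a framed
surface with boundary, of any genus, the HOMFLYPT skein algebra with the Turaev
coproduct is isomorphic after completion, as a Hopf algebra, to one of these
quantized necklace algebras. For one boundary component this is the
two-parameter form of Schedler's algebra. The only framings we exclude are
those, in genus one, for which already the Goldman--Turaev Lie bialgebra is
not formal.
\end{abstract}

\section{Introduction}
\subsection{Background/Overview}
The closed paths in a double quiver span the necklace Lie algebra of \cite{G}
and \cite{BL}. Schedler \cite{S} made it a Lie bialgebra and quantized it by an
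explicit Hopf algebra with the PBW property. A Moyal description of this Hopf
algebra is given in \cite{GS}, and a two-parameter form in \cite{CHLZ}. The
model for the construction was Turaev's quantization \cite{T} of the Lie
bialgebra of loops on a surface by the HOMFLYPT skein algebra.

At the classical level the two theories are known to agree. Alekseev, Kawazumi,
Kuno and Naef \cite{AKKN} prove that the completed Lie bialgebra of loops is
{\sl formal}, that is, isomorphic to its completed associated graded, which is
a necklace Lie bialgebra. They also show that this fails for certain framings in
genus one. At the quantum level the closest work is that of Karuo and Tsuji
\cite{KT}. They identify the associated graded of the skein algebra with a
quantized necklace algebra, and they match the graded coproducts when the
trivial loop is set to zero. Building on \cite{BDHLS}, they prove formality in
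genus zero for the product and the height involution. They list higher genus as
work in progress, with partial results.

We prove two theorems. Theorem \ref{mainA} extends the theorem of \cite{S} from
the constant bracket of a double quiver to every double Poisson bracket with
constant and linear terms. Theorem \ref{mainB}, our main result, says that the
completed skein algebra of a surface with boundary is isomorphic to the
completion of one of these algebras. It holds in every genus, with both
parameters and with the trivial loop free. The isomorphism respects the product
{\sl and the coproduct}, to all orders. The framings covered are exactly those
covered by the classical theorem of \cite{AKKN}.

The idea is that both coproducts compute the Harish-Chandra projection from
$\gl_{N+M}$ to $\gl_N\oplus\gl_M$. Several ingredients are borrowed. Deducing
PBW from representations was suggested in \cite{S}; see also \cite{GS}.
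Enveloping algebras of matrices over an associative algebra are related to
double Poisson brackets in \cite{OS}. G\'omez Garc\'ia \cite{GG} interpreted the
Turaev coproduct as parabolic restriction. Our treatment of handles is close in
spirit to Enriquez's construction of elliptic associators \cite{E} and to
Humbert's Kontsevich integral \cite{H}. We also use a version of stated skein
algebras \cite{CL}.

Section \ref{lb} introduces the Lie bialgebras and Section \ref{ha} quantizes
them. Section \ref{sk} describes the skein algebra and states the formality
theorem. Section \ref{zs} constructs the isomorphism, and Section \ref{cs}
proves that it preserves the coproduct.

\section{The necklace Lie bialgebra $L$ of an affine datum}\label{lb}
Let $Q$ be a finite quiver, not necessarily a double, with vertex set $I$. Put
$B=\C^I$ and let $E$ be the $B$-bimodule spanned by the arrows. A {\sl letter}
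is an element of $E$ with a definite source and target. Paths are read from left
to right. An {\sl affine datum} consists of an associative bimodule map
$\circ:E\o_BE\to E$ (no unit is required), a skew form $\omega$ on $E$, and a
linear form $\tau$ on $E$. For letters $a,b,c$ we require that $\omega(a,b)=0$
unless $ab$ is a closed path, that $\tau(a)=0$ unless $a$ is a loop, and that
\begin{equation}\label{datum}
\omega(a\circ b,c)+\omega(b\circ c,a)+\omega(c\circ a,b)=0,\qquad
\tau(a\circ b)=\tau(b\circ a).
\end{equation}
The pairs $(\circ,\omega)$ are the double Poisson brackets \cite{V} on the path
algebra $T_BE$ whose values on arrows have degree at most one. One may always
take $\tau=0$.

Let $L=T_BE/[T_BE,T_BE]$. It has a basis of {\sl necklaces} $|P|$, that is,
closed paths up to rotation. Let $d\in L$ be the sum of the necklaces of length
zero. Define
\begin{align}
\{X,Y\}&=\sum_{X=|aP|,\ Y=|bR|}
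\Bigl(\omega(a,b)|PR|+|(b\circ a)PR|-|(a\circ b)RP|\Bigr),\label{br}\\
\delta(X)&=\sum_{X=|aPbR|}\Bigl(\omega(a,b)|R|\o|P|+|R|\o|(b\circ a)P|
-|(a\circ b)R|\o|P|\Bigr)\label{cobr}\\
&\qquad+2\sum_{X=|aP|}\tau(a)\bigl(d\o|P|-|P|\o d\bigr).\notag
\end{align}
The sums run over occurrences of letters, and the first sum in \eqref{cobr} runs
over ordered pairs of distinct occurrences. The Lie bialgebra axioms will follow
from the quantization. For a double quiver with $\omega(e,e^*)=1$, $\circ=0$ and
$\tau=0$, these are the operations of \cite{S}.

\section{The Hopf algebra $A$ quantizing $L$}\label{ha}
\subsection{Definition of the algebra $A$}
As in \cite{S}, a {\sl link} $X$ is a finite collection of necklaces, together
with a total order, the {\sl height}, on all occurrences of letters in them.
Links are multilinear in their letters. We write $\#X$ for the number of
components, including those of length zero.

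Suppose that $b$ comes directly after $a$ in the height order of $X$. Let $X'$
be $X$ with these two heights exchanged. If $a,b$ lie on different components
$|aP|,|bR|$, form $X''$ by replacing these components with the summand of
\eqref{br}. If they lie on one component $|aPbR|$, replace it with the summand
of the first sum in \eqref{cobr}, reading $\o$ as disjoint union. A new letter
$a\circ b$ or $b\circ a$ takes the height vacated by $a$ and $b$. Let $A$ be the
$\C[u,v]$-module spanned by links, modulo
\begin{equation}\label{rel}
X-X'=uX''\quad\text{(different components)},\qquad
X-X'=vX''\quad\text{(one component)}.
\end{equation}
The product $XY$ is the union of $X$ and $Y$, with the letters of $Y$ after
those of $X$.

\begin{thm}\label{mainA}
For every affine datum the following hold.
\begin{enumerate}
\item Choose, for each monomial $b$ in necklaces, a link $X_b$ which gives $b$
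when heights are forgotten. The $X_b$ form a basis of $A$ over $\C[u,v]$. Thus
$A\cong(\Sym L)[u,v]$ as a module.
\item With the coproduct of Section \ref{cop}, $A$ is a Hopf algebra.
\item The operations \eqref{br}, \eqref{cobr} make $L$ a Lie bialgebra, and
$A/(u-1)$ quantizes it. That is, $A/(u-1,v)=U(L)$, and
$v^{-1}(\Delta-\Delta^{\mathrm{op}})$ reduces to $\delta$ on $L$.
\end{enumerate}
\end{thm}

\subsection{Representations of $A$ and the PBW property}\label{reps}
For a dimension vector $\bN=(N_i)_{i\in I}$, attach $N_i$ indices to the vertex
$i$, and put $|\bN|=\sum N_i$. Let $W_\bN$ be the $\C[\hbar]$-algebra generated
by symbols $a_{ij}$, linear in the letter $a$, with $i$ and $j$ attached to the
source and target of $a$, subject to
\begin{equation}\label{W}
[a_{ij},b_{kl}]=\hbar\bigl(\omega(a,b)\delta_{il}\delta_{jk}
+\delta_{il}(b\circ a)_{kj}-\delta_{jk}(a\circ b)_{il}\bigr).
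\end{equation}
The expression in parentheses is a Lie bracket. Indeed it is minus the
commutator of matrices over $(E,\circ)$, plus a central term which is a cocycle
by \eqref{datum}. By the usual PBW theorem, ordered monomials form a
$\C[\hbar]$-basis of $W_\bN$.

Introduce a variable $s$ and put $u=\hbar s$, $v=\hbar/s$. For a link $X$, write
out in indices the product of the traces of its components, and multiply the
symbols in each term in order of height. A component of length zero at $i$
contributes $N_i$. Let $\rho_\bN(X)$ be $s^{\#X}$ times the result. Comparing
\eqref{rel} with \eqref{W}, we get an algebra homomorphism
$\rho_\bN:A\to W_\bN[s^{\pm1}]$.

\begin{lemma}\label{faith}
The $X_b$ form a basis of $A$. The maps $\rho_\bN$ are jointly injective, and so
are their $k$-fold tensor products on $A^{\o k}$.
\end{lemma}
\begin{proof}
Since $X''$ has fewer letters than $X$, the $X_b$ span. Suppose that every
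$\rho_\bN$ kills $\sum c_b(u,v)X_b$, with the $c_b$ not all zero. Divide by the
largest power of $\hbar$ dividing all $c_b(\hbar s,\hbar/s)$, and set $\hbar=0$.
We obtain a nontrivial linear relation among products of traces of commuting
generic matrix entries, valid for all $\bN$. Any finite set of monomials in the
traces of necklaces of positive length is linearly independent when all $N_i$
are large (\cite{P}; see \cite{GS} for quivers). The necklaces of length zero
give the numbers $N_i$, and no nonzero polynomial vanishes at all large $\bN$.
This is a contradiction. The same argument applies to tensor powers.
\end{proof}

\subsection{The coproduct on $A$}\label{cop}
Colour the indices for $\bN+\bM$ by $1$ and $2$, according to the two summands.
Give $a_{ij}$ the {\sl weight} $\mathrm{colour}(j)-\mathrm{colour}(i)$. This
grades $W=W_{\bN+\bM}$. Ordering monomials by increasing weight, we see that
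\[
W^0=(W_\bN\o W_\bM)\oplus\sum_{k>0}W^{-k}W^k,
\]
and the second summand is an ideal of $W^0$. Let $\HC:W^0\to W_\bN\o W_\bM$ be
the projection, followed by the shift
\begin{equation}\label{shift}
a_{ij}\mapsto a_{ij}-\hbar|\bM|\tau(a)\delta_{ij}\quad\text{(colour 1)},\qquad
a_{ij}\mapsto a_{ij}+\hbar|\bN|\tau(a)\delta_{ij}\quad\text{(colour 2)}.
\end{equation}
The shift is an automorphism by \eqref{datum}, so $\HC$ is an algebra
homomorphism.

\begin{lemma}\label{coplem}
There is a unique $\C[u,v]$-linear map $\Delta:A\to A\o A$ such that
$(\rho_\bN\o\rho_\bM)\Delta=\HC\circ\rho_{\bN+\bM}$ for all $\bN,\bM$.
\end{lemma}
\begin{proof}
Uniqueness follows from Lemma \ref{faith}. For existence, split each index sum
in $\rho_{\bN+\bM}(X)$ by colour. This gives a sum of links with coloured
indices, each of weight zero. If a letter of weight $1$ occurs, move it to the
right end, where $\HC$ kills the term. By \eqref{W}, each commutator met on the
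way is $u$ or $v$ times a sum of coloured links with fewer letters. So we end
with links whose letters all have weight zero. Their components are monochrome,
and they define elements of $A\o A$. Finally, \eqref{shift} replaces a letter
$a$ by $\mp v\,\tau(a)$ times a factor $d$ of the other colour. No step depends
on $\bN$ or $\bM$.
\end{proof}

\begin{rem}
For a double quiver with $\circ=0$ and $\tau=0$, Wick's formula turns this
recipe into the sum over colourings of \cite{S}, in the two-parameter form of
\cite{CHLZ}. The algebra of \cite{S} is the specialization $u=1$.
\end{rem}

\subsection{The Hopf algebra conditions}
By Lemma \ref{faith}, identities can be checked in the representations. Hence
$\Delta$ is multiplicative, because $\HC$ is. The map $\epsilon=\rho_{\mathbf0}$,
which kills all nonempty links, is a counit.

For coassociativity use three colours, with dimension vectors
$\bN_1,\bN_2,\bN_3$. Write the image of a link in ordered monomials, with the
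$a_{ij}$ satisfying $\mathrm{colour}(i)<\mathrm{colour}(j)$ on the right. Each
monomial either is block diagonal or ends in such a symbol. Both iterations of
$\HC$ kill the monomials of the second kind. On the others, both shift $a_{ij}$
of colour $k$ by
$\hbar\tau(a)\delta_{ij}(\sum_{l<k}|\bN_l|-\sum_{l>k}|\bN_l|)$. So they agree.

Filter $A$ by the number of letters plus the number of components. No step in
the proof of Lemma \ref{coplem} raises this number. Therefore
$\mathrm{Id}-\epsilon$ is locally nilpotent for convolution, and the geometric
series gives an antipode.

\subsection{The quantization condition}
Modulo $v$, a link with one component does not depend on its heights. So $L$
maps to $A/(u-1,v)$, injectively by Lemma \ref{faith}. Moving one necklace past
another with \eqref{rel} gives $XY-YX=\{X,Y\}$ there. Thus \eqref{br} is a Lie
bracket, and $U(L)\to A/(u-1,v)$ matches the PBW bases.

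Now apply the recipe of Lemma \ref{coplem} to a link $X$ with one component. The
two monochrome colourings give
\[
X\o1+1\o X+v\sum_{X=|aP|}\tau(a)\bigl(d\o|P|-|P|\o d\bigr)\pmod{v^2}.
\]
In any other colouring both colours survive every commutator, so the final term
has at least two components. It therefore has more factors $v$ than factors
$u$. Modulo $v^2$ it comes from a single commutator, of a letter $a$ of weight
$1$ with a later letter $b$ of weight $-1$. It then equals the summand
$c(a,b)$ of the first sum in \eqref{cobr}. Since
$c(b,a)=-c(a,b)^{\mathrm{op}}$, we get
$\Delta X-\Delta^{\mathrm{op}}X\equiv v\,\delta(X)\pmod{v^2}$. The classical
limit of a quantized enveloping algebra is a Lie bialgebra, so Theorem
\ref{mainA} is proved.

\section{The skein algebra of a framed surface}\label{sk}
\subsection{The surface}
Let $\Sigma$ be compact, connected and oriented, of genus $g$, with $n+1\geq1$
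boundary circles. We use the following model. From a rectangle in $\C$ remove
small discs of radius $\varepsilon$ centred on the real axis, named from left to
right
\[
O_1,O_1',\dots,O_g,O_g',O_{g+1},\dots,O_{g+n}.
\]
Call the result $\Sigma'$. Obtain $\Sigma$ by gluing the boundaries of $O_i$ and
$O_i'$ by $w'=-\varepsilon^2/w$, in coordinates centred at these holes. A point
which enters $O_i$ from the left along the axis leaves $O_i'$ to the right
without turning. The sense of rotation about the hole is reversed. The part of
the rectangle to the right of all holes is the {\sl tab}.

Let $\alpha_i$ and $\gamma_j$ be counterclockwise circles around $O_i$ and
$O_{g+j}$. Let $\beta_i$ be the simple closed curve which runs along the axis
through the $i$-th tube and returns above $O_i'$ and $O_i$. Joined to the tab by
paths above the axis, these curves freely generate $\pi=\pi_1(\Sigma)$.

A {\sl framing} $f$ is a nowhere vanishing vector field on $\Sigma$, up to
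homotopy. It assigns a rotation number $\rot_f$ to every collection of immersed
closed curves. Put $r_j=\rot_f\gamma_j$. We call $f$ {\sl adapted} if
$\rot_f\alpha_i=\rot_f\beta_i=0$ for all $i$. We call it {\sl exceptional} if
$g=1$, all $r_j$ equal $1$, and $f$ is not adapted. The exceptional framings are
those for which formality fails in \cite{AKKN}, where the $\gamma_j$ have the
opposite orientation.

\subsection{Definition of the skein algebra and its coproduct}
Put $\K=\C[d][[u,v]]$, $\kappa=2\sinh(\sqrt{uv}/2)/\sqrt{uv}$ and
$\lambda=e^{vd/2}$. Take the $\K$-module spanned by isotopy classes of framed
oriented links in $\Sigma\times[0,1]$, and impose these relations:
\begin{itemize}
\item $D_+-D_-=\kappa uD_0$ at a crossing of two different components;
\item $D_+-D_-=\kappa vD_0$ at a self-crossing;
\item a positive curl equals $\lambda$, and a trivial circle equals
$(\lambda-\lambda^{-1})/(\kappa v)$.
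\end{itemize}
Here $D_0$ is the oriented smoothing. Let $\Sk$ be the $(u,v)$-adic completion
of this module. The product $DD'$ puts $D$ over $D'$.

A {\sl state} of a diagram $D$ colours the edges between crossings by $1$ and
$2$. At each crossing, either both strands keep their colours, or the upper
strand changes from $2$ to $1$ and the lower one from $1$ to $2$. Crossings of
the second kind are {\sl cuts}. Smoothing the cuts gives diagrams $D_1,D_2$ of
the two colours. Let $c$ be the number of cuts, $\pm$ the product of their
signs, and $k=\#D_1+\#D_2-\#D$. The Turaev coproduct makes $d$ primitive and is
given on diagrams by
\begin{equation}\label{tur}
\Delta_f(D)=\sum_{\text{states}}\pm\,\kappa^cu^{(c-k)/2}v^{(c+k)/2}\;
\lambda^{\rot_fD_2}D_1\o\lambda^{-\rot_fD_1}D_2 .
\end{equation}
Up to normalization, it is due to Jaeger \cite{J} for the disc, to Turaev
\cite{T} for $d=0$, and to G\'omez Garc\'ia \cite{GG} for framed surfaces. We
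use only the formula.

\subsection{The filtration}
Our tangles in $\Sigma\times[0,1]$ are framed and oriented. Their ends lie on
the axis in the tab, at the top and bottom, with the ribbons along the axis. We
write $TT'$ for $T$ on top of $T'$, and $T\o1$ for $T$ with vertical strands
added on the far right. A tangle lying over the tab is called {\sl planar}.

Let $\Gamma$ be the fundamental group of the unit tangent bundle of $\Sigma$,
based at the vector $\sqrt{-1}$ at a point of the axis in the tab. Represent
$\gamma\in\Gamma$ by an immersed loop. Let $T_\gamma$ be the strand which climbs
monotonically over this loop, with the blackboard framing. We multiply in
$\Gamma$ so that $T_{\gamma\gamma'}=T_\gamma T_{\gamma'}$. Let
$\langle\gamma\rangle\in\Sk$ be the closure of $T_\gamma$ on the right, and
extend this linearly to $\C\Gamma$.

As in the weight filtration of \cite{AKKN}, give $\gamma-1$ degree $2$ if
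$\gamma$ is null-homologous in the closed surface obtained by capping off
$\Sigma$, and degree $1$ otherwise. Let $F^m\subset\Sk$ be spanned over $\K$ by
$(u,v)^m\Sk$ and the elements
\[
u^iv^j\langle w_1\rangle\cdots\langle w_r\rangle,\qquad
2i+2j+\textstyle\sum\deg w_k\geq m,
\]
where each $w_k$ is a product of elements $\gamma-1$. Put
$\widehat\Sk=\varprojlim\Sk/F^m$.

\subsection{The formality theorem}
From now on $Q$ has one vertex and loops $x_i,y_i$ $(1\leq i\leq g)$ and $z_j$
$(1\leq j\leq n)$. The affine datum is
\[
\omega(x_i,y_i)=-\omega(y_i,x_i)=1,\qquad z_j\circ z_j=z_j,\qquad
\tau(z_j)=(r_j-1)/2,
\]
with all other values zero. For $n=0$ this is the double of the quiver with $g$
loops. The Hopf algebra $A$ is graded by $\deg x_i=\deg y_i=1$,
$\deg z_j=\deg u=\deg v=2$ and $\deg d=0$. Let $\hat A=\prod_mA_m$, which is a
$\K$-algebra.

\begin{thm}\label{mainB}
Let $f$ be any framing of $\Sigma$ which is not exceptional. There is an
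injective homomorphism of $\K$-algebras $Z:\Sk\to\hat A$ such that
\begin{enumerate}
\item $Z$ induces an isomorphism $\Sk/F^m\to\hat A/\hat A_{\geq m}$ for every
$m$;
\item $\Delta(Z(D))=(Z\o Z)(\Delta_f(D))$ for every link diagram $D$.
\end{enumerate}
In particular, $(\widehat\Sk,\Delta_f)$ is isomorphic to $\hat A$ as a complete
filtered Hopf algebra, and hence to its own completed associated graded.
\end{thm}

\section{The isomorphism $Z$}\label{zs}
\subsection{Operators attached to the holes}
Fix $N$. Put $\g=\gl_N$, $V=\C^N$, $t=\sum e_{ij}\o e_{ji}$,
$C=\sum e_{ij}e_{ji}$ and $q=e^{\hbar/2}$. Let $\D_N$ be the tensor product of
$U(\g)^{\o n}$ with the algebra of differential operators, with formal power
series coefficients, in the entries of $g$ matrices $x_1,\dots,x_g$. Grade $W_N$
as above, with $\deg\hbar=2$. Its completion $\hat W_N$ embeds in
$\D_N[[\hbar]]$ by
\[
(y_i)_{kl}=-\hbar\,\partial/\partial(x_i)_{lk},\qquad
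(z_j)_{kl}=\hbar\,e_{lk}\ \text{ in the $j$-th copy of $U(\g)$}.
\]

To each hole $O$ we attach a Lie algebra map $\mu_O:\g\to\D_N$. For $O_{g+j}$ it
is the inclusion of the $j$-th copy. For a pair $O=O_i$, $O'=O_i'$, write
$x=x_i$, $y=y_i$ and $G=e^x$. For $a\in\g$, the invariant vector fields $Ga$ and
$-aG$ are given in the coordinate $x$ by
\begin{equation}\label{xi}
\xi_a^\pm=\tfrac12[x,a]\pm\tfrac{\ad x}{2}\coth\bigl(\tfrac{\ad x}2\bigr)a .
\end{equation}
Let $\mu_O(a)=\xi_a^++\frac12\dv\xi_a^+$ and
$\mu_{O'}(a)=\xi_a^-+\frac12\dv\xi_a^-$. These are the two vector fields
conjugated by the square root of the Haar density. So the maps $\mu$ for
different holes commute, and the Casimirs $C_O$ and $C_{O'}$ are equal. If $G_U$
denotes the action of $G$ on a tensor product $U$ of copies of $V$ and $V^*$,
then
\begin{equation}\label{int}
G_U\bigl(a_U+\mu_O(a)\bigr)=\mu_O(a)G_U,\qquad
G_U\,\mu_{O'}(a)=\bigl(\mu_{O'}(a)+a_U\bigr)G_U .
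\end{equation}

Put $b(w)=w/(1-e^{-w})$. As matrices with entries in $\hat W_N$, we have
\begin{equation}\label{chords}
\hbar t_{OV}=-b(-\ad x)y,\qquad \hbar t_{O'V}=b(\ad x)y,\qquad
\hbar t_{O_{g+j}V}=z_j .
\end{equation}
In the first two formulas we average the two orderings in which the entry of $y$
stands before, or after, all entries of $x$.

\subsection{The Kontsevich integral on $\Sigma$}
Let $\Phi$ be the Knizhnik--Zamolodchikov associator \cite{D}. It is the
exponential of a Lie series in two variables with no linear term, and
$\Phi(a,b)\Phi(b,a)=1$. In particular, it does not change when central elements
are added to its arguments.

We use the combinatorial Kontsevich integral \cite{BN,LM}, evaluated in $\g$. It
is a functor on isotopy classes of framed oriented tangles with bracketed ends.
Upward strands carry $V$ and downward strands carry $V^*$. Its values are as
follows.
\begin{itemize}
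\item The rebracketing $(UU')U''\to U(U'U'')$ gives
$\Phi(\hbar t_{UU'},\hbar t_{U'U''})$.
\item A counterclockwise half-turn of two bracketed groups gives
$e^{\hbar t/2}$ followed by the flip. A counterclockwise full twist of one group
gives $e^{\hbar C/2}$.
\item A cup or cap gives the standard map, times a fixed series of chord
diagrams on one strand with constant term $1$.
\end{itemize}
Treat each hole $O$ as a fixed vertical strand on which $\g$ acts by $\mu_O$.
This gives a functor $Z'$ on tangles in $\Sigma'\times[0,1]$ with bracketed ends
anywhere on the axis. Its values are matrices over $\D_N[[\hbar]]$.

\begin{lemma}\label{tube}
The functor $Z'$ extends to a functor $Z_N$ on tangles in $\Sigma\times[0,1]$
such that passing a group $U$ along the axis through a tube, from the bracket
$(UO)$ to the bracket $(O'U)$, has the value $G_U$.
\end{lemma}
\begin{proof}
Let $S_-$ and $S_+$ be the halves, around $O$ and $O'$, of a collar of the glued
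circle. We call such a passage a {\sl transfer}, and check three properties.

(i) {\sl Transfers commute with tangles outside the collar.} Such a tangle sees
each bracket at $O$ or $O'$ as a single strand with the total action of $\g$. By
\eqref{int}, $G_U$ intertwines these actions. It also commutes with the
operators for all other strands and tubes.

(ii) {\sl Transferring $U'$ and then $U$ equals transferring $(UU')$.} With
$G=G_UG_{U'}$, we must show that
\[
\Phi(\hbar t_{O'U},\hbar t_{UU'})\;G\;\Phi(\hbar t_{UU'},\hbar t_{U'O})=G .
\]
By \eqref{int} and $C_O=C_{O'}$, conjugation by $G$ sends $C_{U'O}$ to $C_{O'U}$
and $C_O$ to $C_{O'UU'}$. It fixes $C_{U'}$ and $t_{UU'}$. Since
$2t_{U'O}=C_{U'O}-C_O-C_{U'}$, it sends $t_{U'O}$ to
\[
t_{O'U}-\bigl(t_{O'U}+t_{O'U'}+t_{UU'}+C_{U'}\bigr).
\]
The term in parentheses commutes with $t_{O'U}$ and $t_{UU'}$. So the identity
follows from $\Phi(a,b)\Phi(b,a)=1$.

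(iii) {\sl A transfer intertwines a tangle in $S_-$ with the same tangle in
$S_+$.} Tangles in an annulus are generated by tangles in a disc and by the
rigid rotation of the innermost strand around the hole. A tangle in a disc gives
a constant $\g$-linear map, and such maps intertwine the operators $G_U$. For
the rotation, (i) and (ii) reduce us to a single strand $U$. Its values on the
two sides are $e^{\hbar(C_{UO}-C_O)/2}$ and $e^{-\hbar(C_{O'U}-C_{O'})/2}$,
because the gluing reverses the sense of rotation. These are conjugate by $G_U$.

Extend $Z'$ to all finite configurations of framed signed points in $\Sigma'$,
by choosing for each an isotopy to a bracketed configuration on the axis. To
transfer an arbitrary configuration in $S_-$, bring it to the axis inside $S_-$,
and bring the other points to the axis outside the collar. Then apply $G_U$ and
undo both isotopies, the first now in $S_+$. By (i) and (iii) the result does
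not depend on these isotopies, and (i)--(iii) continue to hold.

A generic tangle is a composite of tangles in $\Sigma'$, transfers of single
points through thin collars, and inverses of such transfers. Let $Z_N$ be the
product of the values. An isotopy decomposes into isotopies in $\Sigma'$,
exchanges of height covered by (i), and moves inside one collar. Suppose that $T$
moves only inside a collar. Applying (i)--(iii) slice by slice, we may compute
$Z_N(T)$ by transferring everything to $S_+$, applying $Z'$ to $T$ pushed into
$S_+$, and transferring back. This depends only on the isotopy class of $T$.
\end{proof}

Fix a bracketing $\Pi$ of the holes, and bracket the ends in the tab as
$((\Pi U_1)U_2)\cdots$. Put $\mu=\sum_O\mu_O$. By construction:
\begin{itemize}
\item[(Z1)] $Z_N(T)$ intertwines the actions $\mu(a)+a_U$ at its two ends;
\item[(Z2)] $Z_N(T\o1)=Z_N(T)\o1$;
\item[(Z3)] a planar tangle acts by its Kontsevich integral, with one extra
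strand on the left carrying $\mu$.
\end{itemize}

\subsection{Independence of $N$}\label{univ}
Cut a tangle into elementary slices, using only bracketings which induce $\Pi$
on the holes. A change between two such bracketings is the exponential of a Lie
series in the chords $\hbar t$, with no linear term. By the pentagon identity,
it becomes $1$ when the moving strands are erased. The chords with an end on a
moving strand generate a Lie subalgebra which is an ideal, because
$[t_{O\tilde O},t_{OU}]=-[t_{\tilde OU},t_{OU}]$ for any two holes $O,\tilde O$.
The Lie series therefore lies in this subalgebra. So {\sl chords joining two
holes are never needed}.

\begin{lemma}\label{zlem}
There is a continuous $\K$-algebra homomorphism $Z:\Sk\to\hat A$ such that
$\rho_N(Z(D))=s^{\#D}Z_N(D)$ for all links $D$ and all $N$.
\end{lemma}
\begin{proof}
Expand $Z_N(D)$ as just described. A transfer inserts $e^{\pm x_i}$ into a
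component. A chord ending on a hole inserts, up to sign, one of the series
\eqref{chords}. The order of the slices supplies heights for all these letters.
A chord between moving strands is $\pm\hbar$ times an oriented reconnection,
which merges two components or splits one. Because of the powers of $s$, it
contributes $\pm u$ or $\pm v$, respectively. All letters and chords have
positive degree, and nothing depends on $N$. So the expansion defines
$Z(D)\in\hat A$, which is unique by Lemma \ref{faith}.

By the same lemma, $Z$ is multiplicative and invariant under isotopy. On $V\o V$
the operator $t$ is the flip. Hence a positive crossing minus a negative one is
$q-q^{-1}=\kappa\hbar$, and a positive curl is $q^N=\rho_N(\lambda)$. These two
relations force the value of the trivial circle. After inserting the powers of
$s$, we get the relations of $\Sk$.
\end{proof}

\subsection{The filtration condition and injectivity}
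Put $\theta(\gamma)=Z_N(T_\gamma)\in\hat W_N\o\mathrm{End}\,V$. This is a
representation of $\Gamma$. Lift the generators of $\pi$ to $\Gamma$, choosing
for $\gamma_j$ the lift with constant tangent direction. Associators and twists
equal $1$ below degree two. So \eqref{chords} gives
\[
\theta(\beta_i)=1+x_i+\cdots,\qquad\theta(\alpha_i^{-1})=1+y_i+\cdots,\qquad
\theta(\gamma_j)=1+z_j+\cdots,
\]
where the dots denote terms of higher degree. For $\beta_i$, the linear terms of
the two half-turns cancel. For $\gamma_j$, the value is a conjugate of
$e^{z_j}$. Write $\tilde a\in\Gamma$ for the generator thus attached to a letter
$a$.

The degree one part of $\theta$ is additive, and it vanishes on the $\gamma_j$
and on the fibre of the tangent bundle. So it depends only on the homology class
in the closed surface. Consequently, if $w$ is a product of elements $\gamma-1$,
then $\theta(w)$ starts in degree at least $\deg w$. Moreover
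$Z_N\langle w\rangle$ equals $\tr\theta(w)$ up to terms of degree greater than
$\deg w$. By Lemma \ref{faith}, $Z(F^m)\subset\hat A_{\geq m}$.

For each monomial $b$ in necklaces, replace every necklace $|a_1\cdots a_r|$ by
$\langle(\tilde a_1-1)\cdots(\tilde a_r-1)\rangle$, and let $m_b\in\Sk$ be the
product in some order. For the corresponding choice of heights we have
\begin{equation}\label{lead}
Z(m_b)=X_b+\text{terms of higher degree}.
\end{equation}

Let $\mathcal P$ be the polynomial algebra on the conjugacy classes of $\pi$,
filtered by subspaces $\mathcal P^m$ in the same way as $\Sk$. Modulo $(u,v)$,
crossing changes and curls are trivial and the trivial circle is $d$. So
$\Sk/(u,v)$ is a quotient of $\mathcal P$. The identity
$\tilde a^{-1}=\sum_{k<m}(1-\tilde a)^k+(1-\tilde a)^m\tilde a^{-1}$ shows that
the $m_b$ with $\deg b<m$ span $\mathcal P/\mathcal P^m$. Since $u$ and $v$ act
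nilpotently on $\Sk/F^m$, the elements $u^iv^jm_b$ of degree less than $m$ span
this quotient. By \eqref{lead} and Theorem \ref{mainA}, their images form a
basis of $\hat A/\hat A_{\geq m}$. This proves part (1) of Theorem \ref{mainB}.

Suppose that $p\in\mathcal P$ maps to zero in $\hat A/(u,v)$. The same argument
shows that $p$ lies in every $\mathcal P^m$. So the polynomial in traces which
$p$ defines on $\mathrm{Hom}(\pi,GL_N)=GL_N^{2g+n}$ vanishes to infinite order
at the trivial representation. It is therefore zero, for every $N$. Free groups
are conjugacy separable \cite{LS}, so some finite quotient of $\pi$ separates
the classes occurring in $p$. The characters of all representations of this
quotient are Zariski dense in its class functions. Hence $p=0$.

Every element of $\Sk$ is a power series in $u,v$ whose coefficients are lifts
of elements of $\mathcal P$. By what we just proved and the PBW property, its
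lowest nonzero coefficients survive in $\hat A$. So $Z$ is injective.

\section{Proof that $Z$ preserves the coproduct}\label{cs}
Until Section \ref{fr} we assume that $f$ is adapted. We take $f$ to point to
the right on the tab, and we write $\rot$ for $\rot_f$. Fix $N,M\geq1$, and put
$\g=\gl_{N+M}$, $\l=\gl_N\oplus\gl_M$ and $V=V_1\oplus V_2$. By {\sl weight} we
mean the eigenvalue of the projection onto $V_2$, viewed as an element of $\g$.
It acts on $\D=\D_{N+M}$ by commutator through $\mu$. This agrees with Section
\ref{cop}. The subspaces of highest weight in $V$ and $V^*$ are $V_2$ and
$V_1^*$.

On polynomial differential operators, $\HC$ does not raise the order, and it is
homogeneous for $\deg x=1$, $\deg\partial=-1$. So it extends to a homomorphism
$\HC:\D^0[[\hbar]]\to\D_\l[[\hbar]]$, where $\D_\l=\D_N\hat\o\D_M$. The
extension kills $\D^{-k}\D^k$ for $k>0$. By Lemmas \ref{faith}, \ref{coplem} and
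\ref{zlem}, we must prove that
\begin{equation}\label{goal}
\HC\bigl(Z_{N+M}(D)\bigr)=\sum_{\text{states}}\pm(q-q^{-1})^c\,
q^{N\rot D_2-M\rot D_1}\,Z_N(D_1)\o Z_M(D_2).
\end{equation}
We will extend both sides to homomorphisms on an algebra of tangles, and then
compare them on single strands.

\subsection{A single strand}
For $a=(a_1,a_2)\in\l$, put $\chi(a)=N\tr a_2-M\tr a_1$. Let $\mu_O^\l$ be the
sum of the maps $\mu_O$ for $\gl_N$ and $\gl_M$. Put $\tau_O=\tau(z_j)$ for
$O=O_{g+j}$, and $\tau_O=-\frac12$ for the other holes.

\begin{lemma}\label{rho}
For $a\in\l$ we have $\HC(\mu_O(a))=\mu_O^\l(a)+\tau_O\chi(a)$.
\end{lemma}
\begin{proof}
For $O_{g+j}$ this is \eqref{shift}. Otherwise, let
$\xi=\sum\xi_{ij}\partial_{ij}$ be one of the fields \eqref{xi}. Let $\dv_{12}$
and $\dv_{21}$ be the sums of $\partial\xi_{ij}/\partial x_{ij}$ over the two
off-diagonal blocks, restricted to $x\in\l$. In the block $21$ the operator
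$\partial_{ij}$ has weight $1$, so $\HC$ kills $\xi_{ij}\partial_{ij}$. In the
block $12$ the function $\xi_{ij}$ has weight $1$, and moving it to the right
leaves $-\dv_{12}$. Hence
\[
\HC(\mu_O(a))=\mu_O^\l(a)+\tfrac12(\dv_{21}-\dv_{12}).
\]
For the term $\frac12[x,a]$ of \eqref{xi} we have
$\dv_{12}=-\dv_{21}=\frac12\chi(a)$. The other term is even in $\ad x$, so it
commutes with transposition. For it,
$\dv_{12}(x,a)=\dv_{21}(x^{T},a^{T})$. Both divergences are linear in $a$ and
invariant under $GL_N\times GL_M$. For diagonal $x$ they therefore depend only
on the diagonal part of $a$, and so they agree. By invariance and density they
agree for all $x\in\l$.
\end{proof}

Let $U$ be $V$ or $V^*$, and let $Y\in\D[[\hbar]]\o\mathrm{End}\,U$ have total
weight zero. Define $\tp Y$ by applying $\HC$ to the diagonal block of $Y$ on
the subspace of highest weight. The entries of $Y$ leading out of this subspace
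have weight $1$. So $\tp$ is an algebra homomorphism. Let $T_\gamma^*$ be
$T_\gamma$ with its orientation reversed.

\begin{lemma}\label{strand}
For $\gamma\in\Gamma$ we have
\[
\tp Z_{N+M}(T_\gamma)=q^{N\rot\gamma}Z_M(T_\gamma),\qquad
\tp Z_{N+M}(T^*_\gamma)=q^{M\rot\gamma}Z_N(T^*_\gamma).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{rho}, $\tp t_{OV}=t_{OV_2}+\tau_ON$ and
$\tp t_{OV^*}=t_{OV_1^*}+\tau_OM$. Also $\tp G_V=G_{V_2}$ and
$\tp G_{V^*}=G_{V_1^*}$. Slice $T_\gamma$ as in Section \ref{univ}. Each
rebracketing is the exponential of a Lie series in the $\hbar t_{OV}$ with no
linear term, so the added scalars do not affect it. A counterclockwise half-turn
about $O$ gains the factor $q^{\tau_ON}$, and a positive twist gains $q^N$. For
$T_\gamma^*$ the same holds with $M$ in place of $N$.

So the formulas hold with $\rot$ replaced by some homomorphism $k:\Gamma\to\C$.
On the fibre of the tangent bundle, $k=1$. The tangent of each of the curves
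$\alpha_i,\beta_i,\gamma_j$ makes one positive turn in the plane. On their
tangent lifts we therefore get
\[
k(\alpha_i)=1+2\tau_{O_i}=0,\qquad k(\beta_i)=1+\tau_{O_i}+\tau_{O_i'}=0,\qquad
k(\gamma_j)=1+2\tau(z_j)=r_j .
\]
These classes generate the abelianization of $\Gamma$, so $k=\rot$.
\end{proof}

\subsection{Removing the associators}
Let $U_q(\g)$ be the Drinfeld--Jimbo algebra over $\C[[\hbar]]$, with coproduct
$\Delta_q$ and $R$-matrix $R$. Let $\Delta_0$ be the coproduct of $U(\g)$.
Drinfeld's theorem (\cite{D}; see \cite[Ch.~XIX]{K}) provides an algebra
isomorphism $\iota:U_q(\g)\to U(\g)[[\hbar]]$, which is the identity modulo
$\hbar$ and on the Cartan subalgebra, and a counital
$J\in1+\hbar U(\g)^{\o2}[[\hbar]]$. Under $\iota$ they satisfy
\begin{equation}\label{tw}
\Delta_q=J\Delta_0J^{-1},\qquad R=J_{21}e^{\hbar t/2}J^{-1},\qquad
J_{12}(\Delta_0\o1)(J)=J_{23}(1\o\Delta_0)(J)\,\Phi(\hbar t_{12},\hbar t_{23}).
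\end{equation}
The theorem is usually stated for $\mathfrak{sl}_{N+M}$, but the centre splits
off. Note that $J$ has weight zero.

Write $\HC_0$ for the projection, without shift, of the weight zero part of
$U(\g)^{\o k}$ onto $U(\l)^{\o k}$. It is multiplicative and commutes with
$\Delta_0$. It sends $t$, and hence $\Phi$, to their analogues for $\l$. The map
$\iota_\l=\HC_0\circ\iota:U_q(\l)\to U(\l)[[\hbar]]$ is an isomorphism, since it
is one modulo $\hbar$. The part of $R$ of weight $(0,0)$ is the $R$-matrix of
$U_q(\l)$. Applying $\HC_0$ to \eqref{tw}, we conclude that $\iota_\l$ and
$J_\l=\HC_0(J)$ {\sl satisfy \eqref{tw} for $\l$}.

Conjugate $Z_{N+M}(T)$ at both ends by the iterated twists
$J_{12}(\Delta_0\o1)(J)\cdots$, with the first tensor factor acting through
$\mu$. Call the resulting functor $Z^q$. On closed links it equals $Z_{N+M}$. By
(Z1) and (Z2), $Z^q(T\o1)=Z^q(T)\o1$. Rescale the bases $e_i$ of $V$ and $e^i$
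of $V^*$ so that they are standard for the vector representation of $U_q(\g)$
and its dual, and so that the cup $\C\to V\o V^*$ is $\sum e_i\o e^i$. This cup,
the crossings and the twist determine the other cups and caps. So (Z3) and
\eqref{tw} show that $Z^q$ is the Reshetikhin--Turaev functor $\RT$ on planar
tangles.

For $\gl_k$ this functor is as follows. The positive upward crossing is
\begin{equation}\label{rmat}
e_i\o e_j\mapsto q^{\delta_{ij}}e_j\o e_i+
\begin{cases}(q-q^{-1})\,e_i\o e_j,&i>j,\\0,&i\leq j.\end{cases}
\end{equation}
Cups and caps oriented leftward are the standard ones. Put $K_i=q^{k+1-2i}$. The
rightward cap sends $e_i\o e^j$ to $K_i\delta_{ij}$, and the rightward cup is
$\sum K_i^{-1}e^i\o e_i$.

For a tangle $T=T_1\cup T_2$ whose components are coloured $1$ and $2$, put
$Z_\l(T)=Z_N(T_1)\o Z_M(T_2)$. Since $\Phi$ is group-like, this functor
satisfies (Z1)--(Z3) for $\l$. It still does so if $\sum_O\mu_O^\l$ is replaced
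by $\mu'=\HC\circ\mu|_\l$. Indeed, by Lemma \ref{rho} the two differ by a
character, which only adds central elements to the arguments of $\Phi$. Twisting
by $J_\l$ through $\mu'$ gives a functor $Z_\l^q$ with the same properties as
$Z^q$. On $V_2$ and $V_1^*$ we use the bases inherited from $V$ and $V^*$. This
is allowed because $\iota$ and $\iota_\l$ define the same actions there.

On $V$ and on $V^*$ we have $\tp J=J_\l$. So Lemma \ref{strand} becomes
\begin{equation}\label{topq}
\tp Z^q(T_\gamma)=q^{N\rot\gamma}Z^q_\l(T_\gamma),\qquad
\tp Z^q(T^*_\gamma)=q^{M\rot\gamma}Z^q_\l(T^*_\gamma),
\end{equation}
where on the right $T_\gamma$ has colour $2$ and $T_\gamma^*$ has colour $1$.

\subsection{Stated tangles}
Let $\St$ be the $\C[[\hbar]]$-module spanned by symbols $[\xi|T]$. Here $T$ is
a tangle with no bottom ends, its top ends carry a space $U$, and the symbol is
linear in $\xi\in U^*$. We impose $[\xi|YT]=[\xi\circ\RT(Y)|T]$ for planar $Y$.
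The product
\[
[\xi|T]\,[\xi'|T']=[\xi\o\xi'\,|\,(T\o1)T']
\]
makes $\St$ an algebra, graded by the weight of $\xi$. By the previous
subsection, $\zeta[\xi|T]=\xi\circ Z^q(T)$ defines a homomorphism
$\zeta:\St\to\D[[\hbar]]$ which preserves weights. Define $\St_\l$ and
$\zeta_\l:\St_\l\to\D_\l[[\hbar]]$ in the same way, from coloured tangles.

A ball containing part of a tangle can be dragged to the top of the tab. Hence
{\sl every local relation satisfied by $\RT$ holds in $\St$}, and similarly in
$\St_\l$.

For $\gamma\in\Gamma$, define
\[
H(\gamma)_{ij}=[e^i\o e_j\,|\,(T_\gamma\o1)\cup],\qquad
H^*(\gamma)_{ij}=K_j\,[e_i\o e^j\,|\,(T^*_\gamma\o1)\cup],
\]
where $\cup$ is the suitably oriented cup. Their images under $\zeta$ are the
matrix entries of $Z^q(T_\gamma)$ and $Z^q(T_\gamma^*)$. We use the same
notation in $\St_\l$. Let $\mathcal B\subset\St^0$ be the subalgebra generated
by the $H(\gamma)_{ij}$ with $i,j$ of colour $2$ and the $H^*(\gamma)_{ij}$ with
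$i,j$ of colour $1$. Let $\mathcal I=\sum_{k>0}\St^{-k}\St^k$.

\begin{lemma}\label{gen}
$\St^0=\mathcal B+\mathcal I+\hbar\St^0$.
\end{lemma}
\begin{proof}
Modulo $\hbar$, crossing changes and curls are trivial. So $\St/\hbar\St$ is
commutative, and $H^*(\gamma)_{ij}\equiv H(\gamma^{-1})_{ji}$. Up to homotopy,
every tangle is a planar tangle on top of a product of arcs
$(T_\gamma\o1)\cup$. Hence the $H(\gamma)_{ij}$ generate $\St/\hbar\St$. A
monomial of weight zero in these elements either involves only diagonal blocks
or has a factor of weight $1$.
\end{proof}

\subsection{The state sum as a homomorphism}
Tilt the top of the tab through a right angle, so that the ends of a tangle lie
on the upper side of the rectangle. Tangles with no bottom ends are then drawn
as diagrams on $\Sigma$. A planar tangle $Y$ acts by attaching its usual picture
along that side. The tangle $(T\o1)T'$ is drawn with $T$ over $T'$, and with the
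ends of $T'$ on the right. For a diagram with ends, let $\rot$ be the signed
number of times that the tangent turns through the direction of $f$. A basis
covector $\xi$ colours the ends. Summing over the states with these end colours,
put
\begin{equation}\label{res}
\res[\xi|T]=\sum_{\text{states}}\pm(q-q^{-1})^c\,q^{N\rot T_2-M\rot T_1}\,
[\xi|T_1\cup T_2]\in\St_\l .
\end{equation}

\begin{lemma}\label{reslem}
The map $\res:\St\to\St_\l$ is well defined. It is multiplicative on $\St^0$,
and it kills $\mathcal I$. On the generators of $\mathcal B$ it is given by
\[
\res H(\gamma)_{ij}=q^{N\rot\gamma}H(\gamma)_{ij},\qquad
\res H^*(\gamma)_{ij}=q^{M\rot\gamma}H^*(\gamma)_{ij}.
\]
\end{lemma}
\begin{proof}
For a planar diagram $Y$, the state sum evaluated by the functor $\RT$ of $\l$
equals $\RT(Y)$. It suffices to check this on upward crossings, cups and caps.
For crossings it follows from \eqref{rmat} and its inverse. For cups and caps it
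holds because $K_i$ for $\g$ is $q^M$ times $K_i$ for $\l$ in colour $1$, and
$q^{-N}$ times $K_i$ for $\l$ in colour $2$. So $\res$ respects the relation
defining $\St$. A framed Reidemeister move takes place in a disc, on which we
may take $f$ to be constant. The two local state sums have the same value under
$\RT$, so they agree in $\St_\l$. Thus $\res$ is well defined.

For multiplicativity we use the counting argument of \cite{T,S}. Consider a
state of $[\xi|T]\,[\xi'|T']$, and add up the changes of colour along $T'$. A
cut of $T'$ with itself contributes $0$. A cut with $T$ contributes $1$, since
$T'$ is the lower strand. Read off from the ends, the total is minus the weight
of $\xi'$. So there are no states if this weight is positive. If it is zero,
there are no cuts between $T$ and $T'$, and the sum factors.

The arc $(T_\gamma\o1)\cup$ has a diagram in which every crossing is first
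reached on the lower strand. If the arc starts with colour $2$, it cannot have a
first cut, since the lower strand must enter a cut with colour $1$. So the only
state is monochrome. The leftward cup adds nothing to $\rot$, and the first
formula follows. Similarly, $(T^*_\gamma\o1)\cup$ reaches every crossing first
on the upper strand, and it has no cuts if it starts with colour $1$. Its
rotation number is $1-\rot\gamma$. The extra factor $q^{-M}$ converts $K_j$ for
$\g$ into $K_j$ for $\l$, which gives the second formula.
\end{proof}

Now $\HC\circ\,\zeta$ and $\zeta_\l\circ\res$ are algebra homomorphisms
$\St^0\to\D_\l[[\hbar]]$, and both kill $\mathcal I$. By \eqref{topq} and Lemma
\ref{reslem}, they agree on $\mathcal B$. By Lemma \ref{gen}, their difference
is divisible by every power of $\hbar$, so they are equal. Evaluating them on a
closed link gives \eqref{goal}. This proves Theorem \ref{mainB} for adapted
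framings, and in particular for all framings in genus zero.

\subsection{The remaining framings}\label{fr}
Let $\mathcal H\subset H^1(\Sigma,\C)$ be the space of classes which vanish on
the $\gamma_j$. Let $f_0$ be the adapted framing with the given numbers $r_j$.
For $c\in\mathcal H$, define $\Delta_c(D)$ by \eqref{tur}, with $\rot_{f_0}+c$
in place of $\rot_f$. Every framing with these $r_j$ arises in this way. Call
$c$ {\sl good} if part (2) of the theorem holds for $\Delta_c$ and $Z\psi$,
where $\psi$ is some filtered $\K$-algebra automorphism of $\widehat\Sk$. The
map $Z\psi$ is still injective and satisfies part (1). We know that $0$ is good.

Let $\ell,\ell'$ be disjoint simple closed curves, away from the tab, which are
homologous in the closed surface. Let $\varphi$ be the product of opposite Dehn
twists along them. It preserves each $F^m$ and acts trivially on the homology of
the closed surface. It sends each $\gamma_j\in\Gamma$ to a conjugate. So
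$Z(\varphi m_b)$ has the same leading term as $Z(m_b)$, and $\varphi$ is
unipotent on $\Sk/F^m$. Hence $\varphi^k=\exp(k\log\varphi)$ is a filtered
automorphism of $\widehat\Sk$ for every $k\in\C$.

A Dehn twist inserts a copy of its curve at each intersection point. So
$\varphi$ adds to rotation numbers the class
\[
c_\varphi=\pm(\rot_{f_0}\ell-\rot_{f_0}\ell')\,(\ell\cdot{-})\in\mathcal H,
\]
where the dot is the intersection number (cf.~\cite{Ch}). Also, $\varphi$ fixes
every element of $\mathcal H$. If $c$ is good, with automorphism $\psi$, then
for all integers $k$ we get
\[
\Delta\bigl(Z\psi\varphi^kD\bigr)
=(Z\psi\varphi^k\o Z\psi\varphi^k)\,\Delta_{c+kc_\varphi}(D).
\]
In each degree both sides are polynomial in $k$. So the identity holds for all
$k\in\C$, and every element of $c+\C c_\varphi$ is good.

Take for $\ell$ any of the curves $\alpha_i,\beta_i$. If $g\geq2$, choose
$\ell'$ so that $\ell$ and $\ell'$ bound a subsurface of genus one. Their
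rotation numbers then differ by $\pm2$, by the Poincar\'e--Hopf theorem. If
$g=1$ and some $r_j\neq1$, choose $\ell'$ so that $\ell$, $\ell'$ and $\gamma_j$
bound a pair of pants. The difference is then $\pm(r_j-1)$. In both cases the
classes $c_\varphi$ span $\mathcal H$, so every $c$ is good. In the remaining
cases, a framing which is not exceptional is adapted. This completes the proof
of Theorem \ref{mainB}. \qed

\end{document}
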